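\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Umin}{\mathcal U_{\min}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\SymLog}{\mathrm{SymLog}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}{f_{\log}}
\newcommand{\fa}{f_{\mathrm{ac}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Singular spectrum via a discrepancy bound]{Singular spectrum of typical area-preserving surface flows via a discrepancy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fr\k{a}czek, Kanigowski and Ulcigrai proved that, in every genus $g\ge2$, a typical minimal locally Hamiltonian flow with simple saddles has singular spectrum. We give a short proof. It rests on one counting estimate for orbits of an interval exchange, which holds at record times of Rauzy--Veech induction and is obtained by multiplying stochastic matrices. This estimate replaces Ulcigrai's cancellation theorem, and neither the natural extension nor an invariant measure of the induction is needed. We also recover spectral disjointness from mixing flows and for typical pairs of flows, the latter for a larger class of roof functions.
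\end{abstract}

\maketitle

An orbit of a smooth area-preserving flow on a surface slows down whenever it passes near a saddle. If the saddles are simple and the flow is minimal, passages on the two sides of the separatrices shear nearby orbits in opposite directions. Ulcigrai \cite{Ul} showed that these effects typically cancel well enough to prevent mixing. Building on her estimate, Fr\k{a}czek, Kanigowski and Ulcigrai \cite{FKU} proved that the spectrum is typically singular.

The purpose of this paper is to prove their theorem directly, including the cancellation. The only outside results specific to the subject that we use are the representation of the flow as a special flow, the basic properties of Rauzy--Veech induction, and Kerckhoff's lemma.

We state the results for surfaces in Section~\ref{s:main} and for special flows in Section~\ref{s:special}. Section~\ref{s:strategy} explains the proof and its relation to earlier arguments.

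\section{Main results and background}\label{s:main}

\subsection{Background material}
Let $M$ be a closed connected oriented surface of genus $g\ge2$ with a smooth area form $\omega$. A smooth closed $1$-form $\eta$ defines a vector field $X$ by $\imath_X\omega=\eta$. The flow of $X$ preserves $\omega$ and is called \emph{locally Hamiltonian}. Let $\Umin$ consist of those flows whose fixed points are all simple (non-degenerate) saddles and which have no saddle loop homologous to zero. It contains all minimal flows with only simple saddles.

Up to conjugacy we may fix the set $\Sigma$ of the $2g-2$ saddles. Integrating $\eta$ over a fixed basis of $H_1(M,\Sigma;\Z)$ gives its \emph{period vector} in $\R^{4g-3}$. A property is \emph{typical} if it holds for every flow in $\Umin$ whose period vector avoids some Lebesgue null set. \emph{Typical pairs} are defined in the same way, with a null set in $\R^{4g-3}\times\R^{4g-3}$.

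For a flow $(U_t)$ preserving a finite measure we write $U_tu=u\circ U_t$, and $L^2_0$ denotes the functions of mean zero. The \emph{spectral measure} of $u\in L^2$ is defined by $\langle U_tu,u\rangle=\int e^{it\xi}\,d\sigma_u(\xi)$. The spectrum is \emph{singular} if every $\sigma_u$ is singular with respect to Lebesgue measure. Two flows are \emph{spectrally disjoint} if the spectral measures of their mean-zero functions are mutually singular. A flow is \emph{mixing along} $(t_n)$ if $U_{t_n}\to0$ weakly on $L^2_0$.

\subsection{Singularity of the spectrum}
The main result is the following.

\begin{theorem}[\cite{FKU}]\label{t:1}
In every genus $g\ge2$, a typical flow in $\Umin$ has singular spectrum.
\end{theorem}

Fr\k{a}czek and Lema\'nczyk \cite{FL03} proved singularity for the model of a symmetric logarithmic roof over a typical rotation. Chaika, Fr\k{a}czek, Kanigowski and Ulcigrai \cite{CFKU} treated genus two with isomorphic saddles, where the hyperelliptic involution provides the cancellation. Without such a symmetry, both \cite{FKU} and the later work of Berk and Ulcigrai \cite{BU} on rescalings rely on the estimate of \cite{Ul}.

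\subsection{Spectral disjointness}
We also prove the two companion results.

\begin{theorem}[\cite{FKU}]\label{t:2}
A typical flow in $\Umin$ is spectrally disjoint from all mixing flows.
\end{theorem}

\begin{theorem}[\cite{FKU}]\label{t:3}
The two flows of a typical pair in $\Umin\times\Umin$ are spectrally disjoint.
\end{theorem}

\section{Results for special flows and reduction}\label{s:special}

\subsection{Interval exchanges and logarithmic roofs}
Let $T$ be an interval exchange transformation (IET) of $I=[0,1)$, with an irreducible permutation $\pi$ of $d\ge2$ symbols and endpoints $0=\beta_0<\dots<\beta_d=1$. ``Almost every $T$'' refers to Lebesgue measure on the simplex of length vectors, with $\pi$ fixed. We write $|E|$ for the Lebesgue measure of $E\subset I$. Birkhoff sums are defined for $n\in\Z$ by $S_0f=0$ and $S_{n+1}f=S_nf+f\circ T^n$.

We write $f\in\Log(T)$ if $c:=\inf f>0$ and $f=\fl+\fa$, where $\fa$ is absolutely continuous on each $(\beta_i,\beta_{i+1})$ and
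\[
\fl(x)=-\sum_{\beta_i<x}C_i^+\log(x-\beta_i)-\sum_{\beta_i>x}C_i^-\log(\beta_i-x).
\]
Here the constants $C_0^+,\dots,C_{d-1}^+$ and $C_1^-,\dots,C_d^-$ are non-negative and not all zero. At the endpoints we set $f=c$. If $\sum C_i^+=\sum C_i^-$, we write $f\in\SymLog(T)$.

The \emph{special flow} $U=T^f$ acts on $\{(x,r):0\le r<f(x)\}$ by $U_t(x,r)=(x,r+t)$, with $(x,f(x))$ identified with $(Tx,0)$. It preserves Lebesgue measure, and it is ergodic when $T$ is.

\subsection{Statements}

\begin{theorem}\label{t:4}
For every irreducible $\pi$, almost every $T$ and all $f\in\SymLog(T)$, the flow $T^f$ has singular spectrum and is spectrally disjoint from all mixing flows.
\end{theorem}

\begin{theorem}\label{t:5}
For any irreducible $\pi,\tilde\pi$ there is a Borel set of pairs $(T,\tilde T)$, of full product measure, such that $T^f$ and $\tilde T^{\tilde f}$ are spectrally disjoint for all $f\in\SymLog(T)$ and all $\tilde f\in\Log(\tilde T)$.
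\end{theorem}

Theorem~\ref{t:4} is \cite[Theorem 4]{FKU}. Theorem~\ref{t:5} contains \cite[Theorem 5]{FKU}, where the roofs are of geometric origin and $\tilde f$ is also symmetric and piecewise convex, with a $C^2$ regular part.

\subsection{Reduction to special flows}
We use the classical representation (see \cite{Yo} for the base and \cite[Theorem 6.1]{FU} for the roof). A flow in $\Umin$ with rationally independent periods has no saddle connections. It is isomorphic to a special flow over an irreducible exchange $T$ of $4g-3$ intervals, with roof in $\SymLog(T)$. Before normalization, the lengths of the intervals are the periods of $\eta$ over some basis of $H_1(M,\Sigma;\Z)$.

\begin{proof}[Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}]
There are countably many permutations and integral bases. So the period vectors that can produce an IET excluded from Theorem~\ref{t:4} lie in countably many linear images of null cones, and form a null set. The same holds for pairs and Theorem~\ref{t:5}. Both theorems allow all symmetric roofs, so they apply to every flow, or pair of flows, with the remaining periods.
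\end{proof}

\section{Strategy and outline}\label{s:strategy}

\subsection{Singularity}
As in \cite{FL03,CFKU,FKU}, we look for rigidity times $h$ at which $S_hf$, after centering, has exponential tails. The difficulty is to bound the Birkhoff sums of $f'$, which has poles of type $1/x$.

We show that, for suitable $h$, every orbit segment of length $r\le h$ visits every interval $E$ exactly $r|E|+O((1+h|E|)^{1-\alpha})$ times. Integrating over the level sets of $1/x$ shows that each pole contributes $\pm r\log h+O(h)$, apart from its closest visits. The terms $r\log h$ cancel by symmetry.

The counting estimate holds at \emph{record} stages of the induction, which are defined by the past growth of the heights alone. It remains valid however unbalanced the current lengths are. At each stage the lengths give a large rigid tower with conditional probability bounded below, so L\'evy's zero--one law finishes the construction.

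The comparison of an orbit with an arithmetic progression near each pole, at times with controlled backward growth, is the idea of Ulcigrai \cite{Ul}; see also \cite{SU} for rotations. That cancellation depends on the past of the induction and rigidity on its future was observed in \cite{FKU}. Records are the simplest case of Pliss's lemma \cite{Pl}, and the matrix contraction is Doeblin's classical argument, whose projective form is standard for IETs \cite{Ve78}. The simplification lies in the discrepancy bound and its proof, which treats all partial sums and unbalanced towers at once. It replaces the successive accelerations of \cite{Ul}, their reconstruction as product sets in \cite{FKU}, and the transfer of the bounds from balanced to rigid towers.

\subsection{Disjointness of pairs}
Following \cite{FKU}, we show that the second flow mixes at \emph{resonant} times, comparable to large multiples of a rigidity time. We locate these times with Kerckhoff's lemma, as in \cite{Ch,FKU}. The shearing is expressed as an oscillatory integral of a derivative along the flow, in the spirit of \cite{Ma,FoU}. This avoids Roth-type conditions and estimates on deviations of ergodic averages.

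\subsection{Organization}
Section~\ref{s:crit} contains the spectral criterion. Sections~\ref{s:sing} and~\ref{s:disj} prove Theorems~\ref{t:4} and~\ref{t:5}, assuming two statements about towers. These are proved in Sections~\ref{s:towers} and~\ref{s:heights}, after the preparation in Section~\ref{s:RV}. Sections~\ref{s:disj} and~\ref{s:heights} are needed only for Theorems~\ref{t:3} and~\ref{t:5}.

\section{A criterion for singularity and disjointness}\label{s:crit}

Let $f\in\Log(T)$ and $U=T^f$. Let $\mathcal C$ be the space of smooth functions with compact support in the open set $\{(x,r):x\notin\{\beta_i\},\ 0<r<f(x)\}$, extended by zero to $\R^2$. It is dense in $L^2$. For $u\in\mathcal C$ put
\begin{equation}\label{e:Psi}
\Psi_u(x,t)=u(U_t(x,0))=\sum_{j\in\Z}u\big(T^jx,\,t-S_jf(x)\big).
\end{equation}
At most one term is non-zero, and the sum is locally finite because $|S_jf|\ge c|j|$. So $\Psi_u$ is bounded, Lipschitz in $t$, and continuous at $(x,t)$ whenever the orbit of $x$ avoids the endpoints. Moreover
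\begin{equation}\label{e:cocycle}
\Psi_u(x,t)=\Psi_u\big(T^jx,t-S_jf(x)\big),\qquad
\langle U_tu,v\rangle=\iint\Psi_u(x,t+r)\,\overline{v(x,r)}\,dx\,dr .
\end{equation}

The next criterion goes back to Fr\k{a}czek and Lema\'nczyk \cite{FL03,FL05}; the forms we need appear in \cite{CFKU,FKU}. We include its proof.

\begin{proposition}\label{p:crit}
Let $T$ be ergodic. Suppose that $T^{h_n}x\to x$ in measure, that $a_n\to\infty$, and that $Z_n=S_{h_n}f-a_n$ satisfies
\begin{equation}\label{e:tails}
\limsup_n\big|\{|Z_n|>s\}\big|\le Ce^{-s/C}\qquad\text{for all }s\ge0.
\end{equation}
Then $U$ has singular spectrum, and it is spectrally disjoint from every flow that is mixing along a subsequence of $(a_n)$.
\end{proposition}

\begin{proof}
If a second flow is given, pass to the subsequence along which it mixes. By tightness we may assume that the law of $(x,Z_n(x))$ converges weakly to a probability measure $\mu$. The functions $T$ and $f$ are continuous almost everywhere, and
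\[
Z_n\circ T-Z_n=f\circ T^{h_n}-f\to0\quad\text{in measure}.
\]
Hence $\mu$ is invariant under $T\times\mathrm{id}$. Its first marginal is Lebesgue measure, so ergodicity gives $\mu=\mathrm{Leb}\otimes P$. By \eqref{e:tails}, $P$ has exponential tails. Thus $\hat P(\xi)=\int e^{-i\xi s}dP(s)$ is real-analytic, and as $\hat P(0)=1$ it has at most countably many zeros.

For $u,v\in\mathcal C$, \eqref{e:cocycle} gives
\[
\langle U_{a_n}u,v\rangle=\int_I\Gamma\big(x,T^{h_n}x,Z_n(x)\big)\,dx,\qquad
\Gamma(x,x',s)=\int\Psi_u(x',r-s)\,\overline{v(x,r)}\,dr .
\]
The function $\Gamma$ is bounded, and it is continuous at $(x,x,s)$ for all but countably many $x$. Therefore $U_{a_n}\to\int U_{-s}\,dP(s)$ weakly. A finite positive measure that is absolutely continuous with respect to a spectral measure is itself a spectral measure. So for any $u\in L^2$,
\begin{equation}\label{e:limit}
\int e^{ia_n\xi}\,d\sigma\longrightarrow\int\hat P\,d\sigma\qquad\text{for every finite positive }\sigma\ll\sigma_u .
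\end{equation}

Suppose one of the conclusions fails. Then some non-zero $\sigma_0\ll\sigma_u$ is absolutely continuous with respect to Lebesgue measure, or to the spectral measure of a mean-zero function for the second flow. By the Riemann--Lebesgue lemma, or by mixing, the left side of \eqref{e:limit} tends to $0$ for all $\sigma\ll\sigma_0$. Hence $\sigma_0$ has no atoms and $\hat P=0$ holds $\sigma_0$-almost everywhere. This is a contradiction.
\end{proof}

\section{Singularity from a discrepancy bound}\label{s:sing}

\subsection{Rigid towers with small discrepancy}
A \emph{tower} $(J,h)$ consists of pairwise disjoint intervals $J,TJ,\dots,T^{h-1}J$, its \emph{floors}, each contained in one of the intervals exchanged by $T$. It is \emph{$\eps$-rigid} if
\[
h|J|\ge1-\eps\qquad\text{and}\qquad|T^hx-x|\le\eps|J|\quad\text{for }x\in J .
\]
The following statement is proved in Section~\ref{s:towers}.

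\begin{proposition}\label{p:towers}
For almost every $T$ there are $K>0$, $\alpha\in(0,1)$ and $\eps_n$-rigid towers $(J_n,h_n)$, with $\eps_n\to0$ and $h_n\to\infty$, such that
\begin{equation}\label{e:disc}
\big|S_r\one_E(x)-r|E|\big|\le K\,(1+h_n|E|)^{1-\alpha}
\end{equation}
for all $x\in I$, all $0\le r\le h_n$ and all intervals $E\subset I$. The $h_n$ can be chosen as Borel functions of $T$.
\end{proposition}

Such a $T$ is ergodic, since $S_{h_n}\one_E/h_n\to|E|$ everywhere for every interval $E$.

\subsection{Cancellation}
Fix such a $T$ and $f\in\SymLog(T)$. Write $(J,h)=(J_n,h_n)$, let $z$ be the midpoint of $J$, and for $x$ in the interior of $J$ set
\[
\rho(x)=\dist(x,\partial J),\qquad\Phi(x)=\log\frac{|J|}{\rho(x)}\ge\log2 .
\]
Constants in this section do not depend on $n$.

\begin{lemma}\label{l:osc}
For $x$ in the interior of $J$ and $0\le r\le h$ we have $|S_rf(x)-S_rf(z)|\le C\Phi(x)$.
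\end{lemma}

\begin{proof}
The derivative of $\fl$ is $\sum C_i^-\psi_i^--\sum C_i^+\psi_i^+$, where
\[
\psi_i^+(x)=\frac{\one_{\{x>\beta_i\}}}{x-\beta_i},\qquad\psi_i^-(x)=\frac{\one_{\{x<\beta_i\}}}{\beta_i-x}.
\]
Let $\psi$ be one of these functions. Each set $\{\psi>y\}$ is an interval of length at most $1/y$. The truncation $\bar\psi=\min(\psi,h)=\int_0^h\one_{\{\psi>y\}}\,dy$ has integral $\log h+O(1)$, and \eqref{e:disc} gives
\[
\Big|S_r\bar\psi(x)-r\int_I\bar\psi\Big|\le K\int_0^h(1+h/y)^{1-\alpha}\,dy\le\frac{2K}{\alpha}\,h .
\]
By \eqref{e:disc} again, the orbit segment has at most $1+2K$ points in $\{\psi>h\}$. At each of them $\psi\le1/\rho(x)$, because no endpoint lies in the interior of a floor. As $h\le1/|J|\le1/\rho(x)$, we obtain
\[
S_r\psi(x)=r\log h+O(1/\rho(x)).
\]
Since $\sum C_i^+=\sum C_i^-$, the main terms cancel and $|S_r\fl'(x)|\le C/\rho(x)$. Integrating from $z$ to $x$ proves the lemma for $\fl$. The floors are disjoint, so $|S_r\fa(x)-S_r\fa(z)|\le\|\fa'\|_{L^1}$.
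\end{proof}

\subsection{Exponential tails}

\begin{proof}[Proof of Theorem~\ref{t:4}]
Put $a_n=S_hf(z)\ge ch$. The points $T^rx$ with $x\in J\cap T^{-h}J$ and $0\le r<h$ fill a set of measure at least $(1-\eps_n)^2$, and $T^h$ moves each of them by at most $\eps_n$. So $T^{h_n}$ tends to the identity in measure. For these points
\[
S_hf(T^rx)=S_hf(x)+S_rf(T^hx)-S_rf(x),
\]
and Lemma~\ref{l:osc} gives
\[
|S_hf(T^rx)-a_n|\le C\big(2\Phi(x)+\Phi(T^hx)\big).
\]
Since $|\{x\in J:\Phi(x)>s\}|\le2e^{-s}|J|$ and $h|J|\le1$, it follows that
\[
\limsup_n\big|\{|S_{h_n}f-a_n|>3Cs\}\big|\le4e^{-s}.
\]
Proposition~\ref{p:crit} now applies.
\end{proof}

Integrating Lemma~\ref{l:osc} over $J$, with $r=h$, gives $a_n|J|\le\int_If+C|J|$. We record the consequence
\begin{equation}\label{e:an}
ch_n\le a_n\le Ch_n .
\end{equation}

\section{Mixing at resonant times and disjointness of pairs}\label{s:disj}

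\subsection{The two ingredients}
Call a tower $(J,q)$ \emph{$D$-dense} if every subinterval of $I$ of length $D/q$ contains one of its floors.

\begin{proposition}\label{p:mix}
Let $T$ be ergodic, $f\in\Log(T)$, $D>1$ and $t_n\to\infty$. Suppose that for each integer $k\ge2$ there are infinitely many $n$ for which $T$ has a $k^{-2}$-rigid, $D$-dense tower of height $q$ with $kq/D\le t_n\le Dkq$. Then $T^f$ is mixing along a subsequence of $(t_n)$.
\end{proposition}

\begin{proposition}\label{p:heights}
For each irreducible $\pi$ there is $D>1$ with the following property. Given $\eps\in(0,1)$ and $s_n\to\infty$, almost every $T$ has, for infinitely many $n$, an $\eps$-rigid, $D$-dense tower with height in $[s_n/D,Ds_n]$. The full measure set can be defined by a condition that is jointly Borel in $T$ and $(s_n)$.
\end{proposition}

Proposition~\ref{p:heights} is proved in Section~\ref{s:heights}.

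\begin{proof}[Proof of Theorem~\ref{t:5}]
Take the pairs such that $T$ and $\tilde T$ satisfy Proposition~\ref{p:towers} and, for every $k\ge2$, $\tilde T$ satisfies Proposition~\ref{p:heights} with $\eps=k^{-2}$ and $s_n=h_n(T)/k$. They form a Borel set, which has full measure by Fubini's theorem. Given the roofs, let $a_n$ be the centering constants of $T^f$. By \eqref{e:an}, Proposition~\ref{p:mix} applies to $\tilde T^{\tilde f}$ with $t_n=a_n$ and a larger $D$. Proposition~\ref{p:crit} concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:mix}}
Let $u=\partial_ru_0$ with $u_0\in\mathcal C$. Then $\Psi:=\Psi_u$ has the bounded primitive $\Psi_{u_0}$ in the time variable. Fix a large $k$. Let $q\to\infty$ through heights of $k^{-2}$-rigid, $D$-dense towers $(J,q)$, and let $kq/(2D)\le t\le2Dkq$. We claim that, for every $\phi\in C[0,1]$,
\begin{equation}\label{e:claim}
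\limsup_{q\to\infty}\Big|\int_I\Psi(x,t)\phi(x)\,dx\Big|\le C\|\phi\|_\infty k^{-1/2}.
\end{equation}
Here and below $C$ is independent of $k$ and $q$, while the symbols $O$ and $o$ may depend on $k$.

\smallskip\noindent\emph{Step 1: cores.}
Remove an interval of length $k^{-1/2}|J|$ from both ends of each floor, and call what remains a \emph{core}. The cores cover all of $I$ except a set of measure at most $3k^{-1/2}$.

Up to time $t/c$ an orbit crosses the top of the tower at most $Ck$ times, and it drifts by at most $k^{-2}|J|$ at each crossing. So for large $k$, any core $F$ and $0\le j\le t/c$, the map $T^j$ translates $F$ into a floor, at distance at least $\frac12k^{-1/2}|J|$ from its ends. On the set of points that far from the endpoints, both $\sup f$ and $\int|f'|$ are $O(\log q)$. Each floor is visited at most $Ck$ times. Hence
\begin{equation}\label{e:rough}
\sup_Ff\circ T^j=O(\log q),\qquad\sup_FS_jf-\inf_FS_jf=O(\log q)\qquad(0\le j\le t/c).
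\end{equation}

\smallskip\noindent\emph{Step 2: continuity over short times.}
Call $y$ \emph{rough} if it is within $2/q$ of an endpoint, or if $\int_{y-1/q}^{y+1/q}|f'|>q^{-1/2}$. By Markov's inequality the rough points have measure $O(q^{-1/2}\log q)$. So the set $B$ of those $y$ for which $T^iy$ is rough for some $|i|\le q^{1/4}$ has measure $o(1)$.

If $y\notin B$, $|y'-y|<1/q$ and $|i|\le q^{1/4}$, then $T^iy'-T^iy=y'-y$ and $|S_if(y')-S_if(y)|\le q^{-1/4}$. For times $|\tau|\le q^{1/5}$ and large $q$, only these indices occur in \eqref{e:Psi}. As $u$ is Lipschitz,
\begin{equation}\label{e:cont}
|\Psi(y',\tau)-\Psi(y,\tau)|\le Cq^{-1/4}\qquad(y\notin B,\ |y'-y|<1/q,\ |\tau|\le q^{1/5}).
\end{equation}

\smallskip\noindent\emph{Step 3: reference points.}
Define $N(x)\le t/c$ by $S_{N(x)}f(x)\le t<S_{N(x)+1}f(x)$. Call $x$ \emph{good} if
\[
N(x)\ge\frac{t}{2\int_If}\qquad\text{and}\qquad T^{N(x)}x\notin B .
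\]
The first condition fails on a set of measure $o(1)$, by the ergodic theorem. If the second fails, then $U_t(x,r)$ lies above $B\cup TB$ for all $0\le r<c$. Since $U_t$ preserves measure, such $x$ have measure at most $c^{-1}\int_{B\cup TB}f=o(1)$. So the cores with no good point have total measure $o(1)$.

In each other core $F$ choose a good point $x_F$. Put $N=N(x_F)$, $y=T^Nx_F$ and $G=S_Nf$. By \eqref{e:rough}, $|t-G|=O(\log q)$ on $F$. Thus \eqref{e:cocycle} and \eqref{e:cont} give
\begin{equation}\label{e:phase}
\Psi(x,t)=\Psi\big(y,t-G(x)\big)+O(q^{-1/4})\qquad(x\in F).
\end{equation}

\smallskip\noindent\emph{Step 4: the absolutely continuous part.}
Let $m=\int_I\fa'$ and $e=\max_{0\le j\le t/c}|S_j\fa'-jm|$. By the ergodic theorem $e/q\to0$ almost everywhere. These functions are dominated, up to constants, by ergodic averages of $|\fa'|+|m|$, which are uniformly integrable. So $\|e\|_{L^1}=o(q)$. On $F$, the function
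\[
G_0(x)=S_N\fl(x)+S_N\fa(x_F)+Nm(x-x_F)
\]
satisfies $|G-G_0|\le\int_Fe$. Replacing $G$ by $G_0$ in \eqref{e:phase} therefore creates an error whose integral over all cores is at most $Cq^{-1}\|e\|_{L^1}=o(1)$.

\smallskip\noindent\emph{Step 5: the oscillatory integral.}
We have $\fl''\ge0$ everywhere. Also $\fl''\ge q^2/C$ on an interval of length $D/q$ adjacent to a singularity with non-zero coefficient. This interval contains a floor, which the orbit of any $x\in F$ visits at least $\lfloor N/q\rfloor\ge k/C$ times before time $N$. Hence $G_0''\ge\Lambda^2$ on $F$, with $\Lambda=k^{1/2}q/C$.

The part of $F$ where $|G_0'|\le\Lambda$ is an interval of length at most $2/\Lambda$. On each of the at most two remaining intervals, $1/G_0'$ is monotone and bounded by $1/\Lambda$ in absolute value, and
\[
\Psi(y,t-G_0(x))=-\frac1{G_0'(x)}\,\frac d{dx}\Psi_{u_0}(y,t-G_0(x)).
\]
Integration by parts gives $|\int_F\Psi(y,t-G_0(x))\,dx|\le C/\Lambda$. There are $q$ cores, and on each of them $\phi$ is uniformly within $o(1)$ of a constant. Summing proves \eqref{e:claim}.

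\smallskip\noindent\emph{Step 6: conclusion.}
Let $Q_k$ be a weak limit point of $U_{t_n}$ along the indices given by the hypothesis for $k$. By \eqref{e:cocycle}, \eqref{e:claim} and Fatou's lemma, $|\langle Q_k\partial_ru_0,v\rangle|\le C(u_0,v)k^{-1/2}$ for $u_0,v\in\mathcal C$ and large $k$.

Let $Q$ be a weak limit point of $(Q_k)$. The unit ball of operators is compact and metrizable in the weak topology, so $Q$ is the limit of a subsequence of $(U_{t_n})$. Its kernel is invariant under the flow and contains every $\partial_ru_0$. If $v\perp\ker Q$, then
\[
\tfrac d{dt}\langle U_tu_0,v\rangle=\langle U_t\partial_ru_0,v\rangle=0\qquad\text{for all }u_0\in\mathcal C .
\]
So $v$ is invariant, and hence constant. Thus $Q$ vanishes on $L^2_0$. \qed

\section{Rauzy--Veech induction}\label{s:RV}

\subsection{Standard facts}
Fix an irreducible $\pi$, and let $\PP$ be normalized Lebesgue measure on the simplex $\Delta$ of length vectors. Rauzy--Veech induction associates with almost every $T$ an infinite path, starting at $\pi$, in a finite strongly connected directed graph. We use the following four facts. For the first three see \cite{Ve78,Ve82,Yo,AGY}.

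\begin{itemize}
\item[(R1)] Each finite path $w$ has a matrix $B_w$, with $B_{ww'}=B_{w'}B_w$. The matrix of one arrow is the identity plus a single off-diagonal $1$. If the path of $T$ begins with $w$, then $T$ induces on an interval $I^w\subset I$ an exchange of $d$ intervals $I^w_j$, with return times $h^w=B_w(1,\dots,1)^{\mathsf T}$. The towers $(I^w_j,h^w_j)$ partition $I$. If the path begins with $ww'$, a passage through tower $i$ of $ww'$ is a concatenation of passages through towers of $w$, in which tower $j$ occurs $(B_{w'})_{ij}$ times.
\end{itemize}
Write $H(w)=\max_jh^w_j$. Along an infinite path $H$ is non-decreasing, at most doubles at each arrow, and tends to infinity. Call $w$ \emph{$\kappa$-balanced} if $H(w)\le\kappa\min_jh^w_j$.
\begin{itemize}
\item[(R2)] Every finite path from $\pi$ has positive probability. Given that the path begins with $w$, it continues with the path of the induced exchange, whose normalized length vector has density proportional to $\langle h^w,\cdot\rangle^{-d}$ on $\Delta$. In particular, this density is at least $\kappa^{-d}$ if $w$ is $\kappa$-balanced.
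\item[(R3)] There is a loop $\gamma$ at $\pi$ such that all entries of $B_\gamma$ are positive.
\item[(R4)] (Kerckhoff's lemma, \cite[Corollary 1.7]{Ke}, \cite[Theorem A.2]{AGY}.) There is $\kappa>1$ such that, for every $w$, with conditional probability at least $1/\kappa$ the path continues to a $\kappa$-balanced path $ww'$ with $H(ww')\le\kappa H(w)$.
\end{itemize}

\subsection{Stages}
After replacing $\gamma$ by $\gamma\gamma$, all entries of $B_\gamma$ are at least $2$. Let $\nu\ge2$ bound the ratio of any two of them.

Let $w_0$ be the empty path, and let $w_{k+1}$ be the shortest initial piece of the path of $T$ that has the form $w_kw'\gamma$. We call $w_k$ the \emph{$k$-th stage}, and write $I^k$, $I_j^k$, $h_j^k$, $H_k$ for its data. Let $\F_k$ be the $\sigma$-algebra generated by $w_k$. We have $H_0=1$ and $h^{k+1}=A_kh^k$, where $A_k=B_\gamma B_{w'}$. This factorization gives
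\begin{equation}\label{e:bal}
(A_k)_{ij}\le\nu(A_k)_{i'j},\qquad H_k/\nu\le h^k_j\le H_k,\qquad H_{k+1}\ge2H_k .
\end{equation}
In particular $|I^k|\le\nu/H_k$, and every floor of stage $k$ has length at most $\nu/H_k$.

\begin{lemma}\label{l:growth}
\textup{(a)} There are $p>0$ and $b>1$ such that, for every $w$ and every $s\ge H(w)$, with conditional probability at least $p$ given $w$, some stage satisfies $s<H_k\le bs$.

\textup{(b)} Almost surely all stages exist and $\liminf_k\frac1k\log H_k<\infty$.
\end{lemma}

\begin{proof}
(a) Follow the path until $H$ first exceeds $s$; then $H\le2s$. By (R4), with probability at least $1/\kappa$ it continues to a $\kappa$-balanced path with $H\le2\kappa s$. By (R2), with probability bounded below it then follows a prescribed shortest route to $\pi$, and then $\gamma$. This multiplies $H$ by a bounded factor. Some stage ends after the start of this copy of $\gamma$ and no later than its end.

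(b) Condition on $w_k$ and put $s_j=(2b)^jH_k$. Whether some stage has $H\in(s_j,bs_j]$ is decided when $H$ first exceeds $bs_j$, and at that moment $H\le s_{j+1}$. Applying (a) successively gives
\[
\PP\big(H_{k+1}>(2b)^jH_k\mid\F_k\big)\le(1-p)^j,
\]
where $H_{k+1}=\infty$ if that stage does not exist. So all stages exist and $\mathbb E\log H_k\le Ck$. Fatou's lemma finishes the proof.
\end{proof}

\section{Rigid towers with discrepancy control}\label{s:towers}

\subsection{Frequencies of floors}
Put $\theta=1-\nu^{-2}\in[\frac34,1)$. Fix a floor $F$ of stage $k$. For $m\ge k$, let $y^m_i$ be the number of visits to $F$ during one passage through tower $i$ of stage $m$, divided by $h_i^m$.

\begin{lemma}\label{l:freq}
For $m>k$ and all $i$ we have $\big|y^m_i-|F|\big|\le\nu^2\theta^{m-k-1}|F|$.
\end{lemma}

\begin{proof}
By (R1), $y^{m+1}=\Pi_my^m$, where $(\Pi_m)_{ij}=(A_m)_{ij}h^m_j/h^{m+1}_i$ is a stochastic matrix. By \eqref{e:bal}, entries in one column of $\Pi_m$ differ by a factor of at most $\nu^2$. So every row dominates $\nu^{-2}$ times the first row, and $\Pi_m$ contracts $\max_iy_i-\min_iy_i$ by the factor $\theta$. For the same reason, the entries of $y^{k+1}$ differ by a factor of at most $\nu^2$.

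Finally, $|F|=\sum_ih^m_i|I^m_i|\,y^m_i$ is a convex combination of the entries of $y^m$. With $m=k+1$ this gives $\max_iy_i^{k+1}\le\nu^2|F|$, and the lemma follows.
\end{proof}

The floors of stage $0$ are the intervals exchanged by $T$, so the lemma shows that the path determines $T$. Hence the $\F_k$ generate the Borel sets modulo null sets. L\'evy's zero--one law then says that
\begin{equation}\label{e:levy}
\PP(W\mid\F_k)\to\one_W\quad\text{almost surely, for every Borel set }W\subset\Delta .
\end{equation}

\subsection{Discrepancy at record stages}
For an integer $L\ge2$, call $n$ an \emph{$L$-record} if
\[
H_n\le L^{n-k}H_k\qquad\text{for all }0\le k\le n .
\]
This event belongs to $\F_n$. By Lemma~\ref{l:growth}(b), almost surely there is an $L$ for which $L^n/H_n$ is unbounded. Each new maximum of this sequence is an $L$-record, so there are infinitely many.

\begin{lemma}\label{l:disc}
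There are $K>0$ and $\alpha\in(0,1)$, depending only on $L$ and $\nu$, such that at every $L$-record $n\ge2$
\[
\big|S_r\one_E(x)-r|E|\big|\le K(1+H_n|E|)^{1-\alpha}
\]
for all $x\in I$, all $0\le r\le H_n$ and all intervals $E\subset I$.
\end{lemma}

\begin{proof}
Let $1\le\ell\le n/2$, and let $F$ be a floor of stage $n-2\ell$. Split the orbit segment into complete passages through towers of stage $n-\ell$ and at most two incomplete passages. Lemma~\ref{l:freq} applies to the complete ones. An incomplete one has length at most $H_{n-\ell}$ and, by the same lemma, visits $F$ at most $CH_{n-\ell}|F|$ times. Since $H_{n-\ell}\le2^{-\ell}H_n\le\theta^\ell H_n$,
\[
\big|S_r\one_F(x)-r|F|\big|\le C(\theta^\ell r+H_{n-\ell})|F|\le C\theta^\ell H_n|F| .
\]
The interval $E$ is a union of such floors and of parts of at most two more. The floor $F$ containing either part is visited at most $CH_n|F|$ times, and $H_n|F|\le\nu H_n/H_{n-2\ell}\le\nu L^{2\ell}$. Writing $Y=H_n|E|$, we get
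\[
\big|S_r\one_E(x)-r|E|\big|\le C\big(\theta^\ell Y+L^{2\ell}\big).
\]
Take the least $\ell\ge1$ with $L^{4\ell}\ge Y$. As $Y\le H_n\le L^n$, we have $\ell\le\lceil n/4\rceil\le n/2$. Define $\alpha\in(0,\frac12)$ by $\theta=L^{-4\alpha}$. Then $\theta^\ell Y\le Y^{1-\alpha}$ and $L^{2\ell}\le L^2(1+Y)^{1/2}$.
\end{proof}

\subsection{Rigidity at record stages}
For $0<\eps<1$ put $\delta=\eps/(2\nu)$, and let $R_n(\eps)$ be the event $|I^n_1|\ge(1-\delta)|I^n|$. On this event the tower $(I^n_1,h^n_1)$ is $\eps$-rigid. Indeed, the induced map moves $I_1^n$ by at most $\delta|I^n|\le\eps|I_1^n|$, and the other towers have total measure at most $H_n\delta|I^n|\le\nu\delta$. Every stage is $\nu$-balanced, so (R2) gives
\begin{equation}\label{e:R}
\PP(R_n(\eps)\mid\F_n)\ge c_\eps>0\qquad\text{for all }n .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:towers}]
Fix $L$, $\eps$ and $m$. Let $W$ be the event that $R_n(\eps)$ occurs at some $L$-record $n\ge m$. By \eqref{e:R}, $\PP(W\mid\F_n)\ge c_\eps$ whenever $n\ge m$ is an $L$-record. By \eqref{e:levy}, almost every $T$ with infinitely many $L$-records belongs to $W$.

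Apply this for all $L$, all $m$ and all $\eps=1/j$, $j\ge2$. For almost every $T$, take the least $L$ with infinitely many $L$-records. Choose successively the first $L$-records $2\le n_2<n_3<\cdots$ such that $R_{n_j}(1/j)$ occurs. These choices are Borel. The towers $(I_1^{n_j},h_1^{n_j})$ are $1/j$-rigid, and their heights lie in $[H_{n_j}/\nu,H_{n_j}]$. So Lemma~\ref{l:disc} gives \eqref{e:disc}.
\end{proof}

This completes the proofs of Theorems~\ref{t:1}, \ref{t:2} and~\ref{t:4}.

\section{Rigid towers of prescribed height}\label{s:heights}

\begin{proof}[Proof of Proposition~\ref{p:heights}]
We first check that the towers of any stage $k\ge1$ are $D$-dense, for some $D$ depending only on $\gamma$. Write $w_k=w\gamma$. By (R1), every floor of $w$ has length at most
\[
\max_{i,j}(B_\gamma)_{ij}\,|I^k|\le C/H_k .
\]
Since $B_\gamma$ is positive, each such floor contains a floor of every tower of stage $k$. Any interval of length $3C/H_k$ contains a floor of $w$, which proves the assertion. Enlarge $D$ so that $D\ge\max(\nu,b)$.

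Let $W_n$ be the event that $R_k(\eps)$ occurs at some stage with $s_n<H_k\le bs_n$. On $W_n$ there is a tower of the required kind, and $W=\limsup W_n$ is defined by a jointly Borel condition.

Condition on any stage $w_m$. As soon as $s_n\ge H_m$, Lemma~\ref{l:growth}(a) and \eqref{e:R}, applied at the first stage with $H_k>s_n$, give $W_n$ conditional probability at least $pc_\eps$. By Fatou's lemma, $\PP(W\mid\F_m)\ge pc_\eps$ for every $m$. Now \eqref{e:levy} gives $\PP(W)=1$.
\end{proof}

This completes the proofs of Theorems~\ref{t:3} and~\ref{t:5}.

\end{document}
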